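\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}
\usepackage[shortlabels]{enumitem}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\def\AD{\mathsf{AD}}
\def\ZF{\mathsf{ZF}}
\newcommand{\res}{\mathord{\upharpoonright}}
\newcommand{\cat}{{}^\frown}
\let\term\emph

\begin{document}

\title[A short proof for regressive functions on the hyperdegrees]{A short proof of Martin's conjecture for regressive functions on the hyperarithmetic degrees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Lutz's theorem that, under determinacy, a regressive function on the hyperarithmetic degrees is either constant or the identity on a cone. The proof consists of one game and one coding argument, and its main tool is the uniformization of $\Pi^1_1$ relations on the integers. The game is Borel whenever the function is, so the same proof gives the Borel case in $\ZF$.
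\end{abstract}

\maketitle

\section{Introduction}

One prediction of Martin's conjecture is that, under the Axiom of Determinacy, no degree-invariant function lies strictly between the constant functions and the identity. Slaman and Steel \cite{SS} confirmed this for the Turing degrees and raised the same question for the hyperarithmetic degrees. It was answered by Lutz \cite{Lutz}.

\begin{theorem}[$\ZF+\AD$; Lutz]
\label{thm-main}
Suppose that $f\colon 2^\omega\to2^\omega$ is hyp-invariant and that $f(x)\le_H x$ for every $x$. Then there is a cone of hyperdegrees on which $f$ is constant, or one on which $f(x)\equiv_H x$.
\end{theorem}

The purpose of this paper is to give a simpler proof of Theorem \ref{thm-main}. Three features of the proof deserve comment.

First, it has fewer steps. Lutz codes $x$ into reals which are built as limits of ``targets,'' and the decoding needs a single oracle, hyperarithmetic in $f(x)$, that computes all of the targets. To obtain this oracle he makes $f$ injective on a pointed perfect tree, proves that $\omega_1^{f(x)}=\omega_1^x$, and applies $\Sigma^1_1$-bounding together with facts about jump hierarchies on pseudo-well-orders. Our main observation is that no such oracle is needed. An arbitrary $\Pi^1_1$ rule for selecting among candidate targets will do, because the coder can verify in advance that the rule gives the right answer. All of the steps just listed can then be dropped, and the decoding becomes a single recurrence.

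Second, determinacy is applied to one game, whose payoff set is Borel if $f$ is Borel. In \cite{Lutz} the main argument uses analytic determinacy even for Borel functions, and a further bounding argument is needed to bring this down to Borel determinacy. Here that difficulty does not arise.

Third, much of what remains is adapted from earlier work. From \cite{Lutz} we take the idea of replacing $f$ by a hyp-equivalent continuous function, and the idea of using three reals which take turns sending numbers by departing from their targets. Our game is a variant of the one in Martin's proof of the cone theorem \cite{Martin68}. Coding bits by left and right turns away from paths of a perfect tree goes back to Groszek and Slaman \cite[Lemma 2.2]{GS}, whose decoder is given a list containing all the targets. Lutz and Siskind \cite[Theorem 4.3]{LS} replaced the list by a real which computes each target, at the price of sending extra information to the decoder, and we borrow that device as well. Finally, our coding lemma (Lemma \ref{lemma-coding}) is a relativized hyperarithmetic analogue of a theorem of Lewis \cite{Lewis}, which says that every noncomputable perfect tree computes a noncomputable path through itself.

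\section{Preliminaries}

This section fixes terminology and lists the textbook facts that we use. Proofs of these facts can be found in \cite[Chapters 3 and 4]{Mos} or \cite[Part A]{Sacks}.

\subsection{Background on Hyperarithmetic Reducibility}

A \term{real} is an element of $2^\omega$. Finite objects are identified with their codes in $\omega$, and trees and strategies with their codes in $2^\omega$. We write $y\le_H x$, and call $y$ \term{hyperarithmetic in $x$}, when $y$ is $\Delta^1_1(x)$. This relation is transitive, and anything arithmetic in finitely many reals $\le_H x$ is again $\le_H x$. We need the following basic properties of $\Pi^1_1(x)$ relations on the integers.
\begin{itemize}
\item They are closed under conjunction, disjunction, computable substitution and both number quantifiers.
\item If $z\le_H x$, then every $\Pi^1_1(z)$ relation is $\Pi^1_1(x)$.
\item There is a \term{universal} $\Pi^1_1(x)$ relation $U(e,n,i)$: every binary $\Pi^1_1(x)$ relation equals $U(e,\cdot,\cdot)$ for some $e$.
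\end{itemize}

\subsection{Background on Martin's Conjecture}

A function $f\colon2^\omega\to2^\omega$ is \term{hyp-invariant} if $x\equiv_H y$ implies $f(x)\equiv_H f(y)$, and \term{regressive} if $f(x)\le_H x$ for all $x$. A \term{cone} is a set of the form $\{x : x\ge_H p\}$. We call $f$ \term{constant} on a cone if all its values there have the same hyperdegree. The axiom $\AD$ says that in every two-player game of length $\omega$ with integer moves, one of the players has a winning strategy.

\subsection{Trees and Uniformization}

A \term{tree} is a nonempty set of finite sequences of integers which is closed under initial segments. A \term{leaf} is a node with no proper extension in the tree. A tree $S\subseteq2^{<\omega}$ is \term{perfect} if above each node there are two incompatible nodes. A node $s$ \term{splits} if $s\cat0$ and $s\cat1$ both belong to $S$. Every path through a perfect tree meets infinitely many splitting nodes.

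Our main tool is the ``easy uniformization theorem'' \cite[4B.4]{Mos}.

\begin{theorem}[Kreisel]
\label{thm-unif}
For every $\Pi^1_1(x)$ relation $R\subseteq\omega\times\omega$ there is a partial function $N$ with $\Pi^1_1(x)$ graph such that $N(n)$ is defined exactly when $\exists i\,R(n,i)$, and in that case $R(n,N(n))$ holds.
\end{theorem}

It has the following standard consequence.

\begin{lemma}
\label{lemma-path}
A $\Pi^1_1(x)$ tree with no leaves has a path which is hyperarithmetic in $x$.
\end{lemma}

\begin{proof}
Let $N$ uniformize the relation ``$q\cat i$ is in the tree,'' and define a path by $p(n)=N(p\res n)$. Then $p(n)=i$ if and only if there is a sequence $q$ of length $n+1$ with $q(n)=i$ and $q(j)=N(q\res j)$ for all $j\le n$. So the graph of $p$ is $\Pi^1_1(x)$. So is its complement, since $p(n)\ne i$ if and only if $p(n)=j$ for some $j\ne i$.
\end{proof}

\section{Proof of the Main Theorem}

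The proofs in \cite{SS} and \cite{Lutz} share a three-step plan. One makes $f$ continuous and injective on a pointed perfect tree, shows that $f(x)$ keeps up with $x$ (in rates of growth or in ordinals, respectively), and then codes $x$. Our plan omits the injectivity and the whole of the second step.
\begin{itemize}
\item We read off from a winning strategy a continuous function which is hyp-equivalent to $f$ on a cone.
\item We fix a $\Pi^1_1(z)$ rule for guessing a real $c\le_H z$ from an initial segment of $c$ and a bound on an index for $c$.
\item We use this rule to code $x$ into three paths through a perfect tree.
\end{itemize}
The theorem follows by taking $z=f(x)$ and a tree of values of the continuous function.

\subsection{Replacing $f$ with a continuous function}

The next lemma is the only place where determinacy appears.

\begin{lemma}[$\ZF+\AD$]
\label{lemma-game}
If $f$ is hyp-invariant and regressive, then there are a real $\sigma$ and a function $g\colon2^\omega\to2^\omega$ such that
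\begin{enumerate}[(i)]
\item $g(y)\res n$ depends only on $y\res n$, and the map $y\res n\mapsto g(y)\res n$ is computable from $\sigma$;
\item $g(y)\equiv_H f(y)$ for all $y\ge_H\sigma$.
\end{enumerate}
\end{lemma}

\begin{proof}
Consider the game where, in round $n$, player I plays two bits $u(n),v(n)$ and then player II plays a bit $y(n)$. Player I wins if
\[
v=f(u)\quad\text{and}\quad y\le_T u\oplus v.
\]
Player I defeats any strategy $\tau$ for player II by playing $u=\tau$ and $v=f(\tau)$. Hence player I has a winning strategy $\sigma$. Let $g(y)$ be the real $v$ which $\sigma$ produces against $y$. Then (i) is clear. If $y\ge_H\sigma$ and $u$ is the other real which $\sigma$ produces against $y$, then
\[
u\le_T\sigma\oplus y\le_H y\le_T u\oplus f(u)\le_H u.
\]
So $u\equiv_H y$, and therefore $g(y)=f(u)\equiv_H f(y)$.
\end{proof}

\subsection{Guessing a real from an initial segment}

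Any finite set of reals can be told apart by long enough initial segments. Combining this with uniformization gives the guessing rule.

\begin{lemma}[$\ZF$]
\label{lemma-guess}
For every real $z$ there is a partial map $E$ from $\omega\times2^{<\omega}$ to $2^\omega$ such that
\begin{enumerate}[(i)]
\item the relation ``$E(k,t)$ is defined and $E(k,t)(n)=i$'' is $\Pi^1_1(z)$;
\item if $c\le_H z$, then every sufficiently large $k$ has the property that $E(k,c\res m)=c$ for all but finitely many $m$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $U$ be a universal $\Pi^1_1(z)$ relation, and uniformize ``$U(e,n,i)$ and $i<2$'' in the variable $i$. This gives partial functions $\varphi_e$ from $\omega$ to $2$ such that ``$\varphi_e(n)=i$'' is $\Pi^1_1(z)$ and every real $c\le_H z$ is some $\varphi_e$. The relation
\[
e<k\ \text{ and }\ \varphi_e\text{ is total and extends }t
\]
is then $\Pi^1_1(z)$ as well. Let $N(k,t)$ uniformize it in the variable $e$, and put $E(k,t)=\varphi_{N(k,t)}$. The relation in (i) is $\exists e\,(N(k,t)=e\wedge\varphi_e(n)=i)$, which is $\Pi^1_1(z)$.

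For (ii), suppose $c=\varphi_e$ and $k>e$. For large $m$, the only real among $\varphi_0,\dots,\varphi_{k-1}$ which extends $c\res m$ is $c$ itself, and so $E(k,c\res m)=c$.
\end{proof}

\subsection{Coding argument}

We will build three paths through a perfect tree. Each follows a target for a while and then leaves it for a new one, and the three paths make these moves in rotation. If we know the current target of a path, we can see where the path leaves it and in which direction. The direction gives one bit of $x$. The positions of the next two moves, made by the other two paths, give the numbers $k$ and $m$ with which $E$ identifies the new target.

\begin{lemma}[$\ZF$]
\label{lemma-coding}
Let $z\le_H x$ and let $S\le_H x$ be a perfect tree. Suppose that every path through $S$ which is hyperarithmetic in $x$ is hyperarithmetic in $z$. Then $x\le_H z$.
\end{lemma}

\begin{proof}
Let $E$ be given by Lemma \ref{lemma-guess} for $z$. For $s\in S$, let $b_s$ be the path through $S$ which begins with $s$ and then takes the directions $0,1,0,1,\dots$ at the successive splitting nodes it meets. These paths are uniformly computable from $S$, so by hypothesis each $b_s$ is hyperarithmetic in $z$. Say that a nonempty string \term{leaves} a real if it disagrees with the real at its last bit and nowhere else. Since $b_s$ turns each way infinitely often, for either bit $i$ there are arbitrarily long strings in $S$ which leave $b_s$ and end in $i$.

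\medskip\noindent\textbf{Coding.}
We look for strings $s_0,s_1,\dots$ in $S$, of lengths $\ell_0<\ell_1<\cdots$, such that the \term{targets} $c_n=b_{s_n}$ satisfy the following for every $n$.
\begin{enumerate}[(a)]
\item $E(\ell_{n+1},c_n\res m)=c_n$ for all but finitely many $m$.
\item $E(\ell_{n+1},c_n\res\ell_{n+2})=c_n$.
\item $s_{n+3}$ leaves $c_n$ and ends in $x(n)$.
\end{enumerate}
Consider the tree of finite sequences $(s_0,\dots,s_{j-1})$ which meet all those requirements that mention only their own terms. This tree is $\Pi^1_1(x)$. Indeed, $S,z\le_H x$, the equation $E(k,t)=b_s$ is the $\Pi^1_1(x)$ statement $\forall r\,\bigl(E(k,t)(r)=b_s(r)\bigr)$, and ``for all but finitely many $m$'' adds only number quantifiers.

The tree also has no leaves. A further term $s_j$ must be longer than the earlier terms and must satisfy (a) for $n=j-1$, (b) for $n=j-2$ and (c) for $n=j-3$, where negative values of $n$ are ignored. The instance of (a) holds once $s_j$ is long enough, by Lemma \ref{lemma-guess}(ii). The instance of (b) holds once $s_j$ is long enough, because (a) already holds for $n=j-2$. And the instance of (c) is satisfied by arbitrarily long strings in $S$.

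By Lemma \ref{lemma-path}, there is a sequence $(s_n)\le_H x$ which meets all the requirements. Since $\ell_n<\ell_{n+2}<\ell_{n+3}$, condition (c) gives
\[
s_n\subseteq c_n\res\ell_{n+2}\subseteq s_{n+3}.
\]
Hence $a_n=\bigcup_j s_{n+3j}$ is a path through $S$. It is hyperarithmetic in $x$, and so also in $z$. As $a_n$ depends only on $n$ modulo $3$, the whole sequence $(a_n)$ is hyperarithmetic in $z$.

\medskip\noindent\textbf{Decoding.}
Write $\Delta(a,c)$ for the first position at which distinct reals $a$ and $c$ differ. Since $a_n$ extends $s_{n+3}$, condition (c) gives $\Delta(a_n,c_n)=\ell_{n+3}-1$. In particular $a_n\res\ell_{n+2}=c_n\res\ell_{n+2}$, so by (b),
\begin{equation}
\label{eq-rec}
\ell_{n+3}=1+\Delta\bigl(a_n,\,E(\ell_{n+1},a_n\res\ell_{n+2})\bigr).
\end{equation}
The relation $\Delta(a_n,E(k,a_n\res m))=r$ is $\Pi^1_1(z)$ in the variables $n,k,m,r$, because it says that
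\[
E(k,a_n\res m)(r)=1-a_n(r)\quad\text{and}\quad\forall j<r\ \bigl(E(k,a_n\res m)(j)=a_n(j)\bigr).
\]
The initial segments of $(\ell_n)$ are exactly the finite sequences which agree with $\ell_0,\ell_1,\ell_2$ and obey \eqref{eq-rec}. They therefore form a $\Pi^1_1(z)$ tree with no leaves and just one path, and Lemma \ref{lemma-path} shows that $(\ell_n)\le_H z$. Finally $x(n)=a_n(\ell_{n+3}-1)$ by (c), so $x\le_H z$.
\end{proof}

\subsection{Finishing the proof}

It remains to find a tree to which the coding lemma applies.

\begin{proof}[Proof of Theorem \ref{thm-main}]
Take $\sigma$ and $g$ from Lemma \ref{lemma-game}. For $x\ge_H\sigma$, let
\[
S_x=\{g(x\oplus y)\res n : y\in2^\omega,\ n\in\omega\}.
\]
This tree is computable from $\sigma\oplus x$, so $S_x\le_H x$.

Suppose that $S_x$ fails to be perfect for some $x\ge_H\sigma$. Choose a node $g(x\oplus y_0)\res n$ whose extensions in $S_x$ are pairwise compatible, and let $t=y_0\res n$. Then $g(x\oplus(t\cat y))$ is the same real $w$ for all $y$. For $y\ge_H x$ we get
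\[
f(y)\equiv_H f(x\oplus(t\cat y))\equiv_H g(x\oplus(t\cat y))=w,
\]
so $f$ is constant on a cone.

Otherwise $S_x$ is perfect for every $x\ge_H\sigma$. Fix such an $x$, and let $a\le_H x$ be a path through $S_x$. The strings $y\res n$ for which $g(x\oplus y)\res n=a\res n$ form an infinite binary tree computable from $\sigma\oplus x\oplus a$. Its leftmost path $y$ is arithmetic in $\sigma\oplus x\oplus a$, so $y\le_H x$. Thus
\[
a=g(x\oplus y)\equiv_H f(x\oplus y)\equiv_H f(x).
\]
Lemma \ref{lemma-coding} therefore applies to $S_x$ and $z=f(x)$, and gives $x\le_H f(x)$. Hence $f(x)\equiv_H x$ for all $x\ge_H\sigma$.
\end{proof}

\section{The Case of Borel Functions}

Lutz also proved a version of the theorem for Borel functions which does not assume $\AD$ \cite[Section 4]{Lutz}. We obtain it by adding a parameter to our game. Since we work in $\ZF$, ``Borel'' means ``having a Borel code.'' We use Martin's theorem that games with Borel payoff sets are determined \cite{Martin75}.

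\begin{theorem}[$\ZF$; Lutz]
A hyp-invariant Borel function $f\colon2^\omega\to2^\omega$ is constant on a cone or satisfies $f(x)\equiv_H x$ on a cone.
\end{theorem}

\begin{proof}
Let $p$ be a Borel code for $f$, so that $f(x)\le_H x$ whenever $x\ge_H p$. In the game of Lemma \ref{lemma-game}, let player I win if $v=f(p\oplus u)$ and $y\le_T u\oplus v$. This game is Borel, and any strategy $\tau$ for player II loses to $u=\tau$ and $v=f(p\oplus\tau)$. So player I has a winning strategy $\sigma_0$. Put $\sigma=p\oplus\sigma_0$. If $y\ge_H\sigma$ and $\sigma_0$ produces $u$ and $v$ against $y$, then
\[
p\oplus u\le_H y\le_T u\oplus f(p\oplus u)\le_H p\oplus u,
\]
and so $v\equiv_H f(y)$. Thus the conclusion of Lemma \ref{lemma-game} holds. The remainder of the proof of Theorem \ref{thm-main} uses no determinacy, and uses $f(x)\le_H x$ only for $x\ge_H\sigma$.
\end{proof}

\begin{thebibliography}{9}

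\bibitem{GS}
M.~J. Groszek and T.~A. Slaman, \emph{A basis theorem for perfect sets}, Bull. Symbolic Logic \textbf{4} (1998), 204--209.

\bibitem{Lewis}
A.~E.~M. Lewis, \emph{On a question of Slaman and Groszek}, Proc. Amer. Math. Soc. \textbf{136} (2008), 3663--3668.

\bibitem{Lutz}
P.~Lutz, \emph{Martin's conjecture for regressive functions on the hyperarithmetic degrees}, arXiv:2306.05746 (2023).

\bibitem{LS}
P.~Lutz and B.~Siskind, \emph{Part 1 of Martin's Conjecture for order-preserving and measure-preserving functions}, J. Amer. Math. Soc. \textbf{38} (2025), 319--367. Numbering follows arXiv:2305.19646.

\bibitem{Martin68}
D.~A. Martin, \emph{The axiom of determinateness and reduction principles in the analytical hierarchy}, Bull. Amer. Math. Soc. \textbf{74} (1968), 687--689.

\bibitem{Martin75}
D.~A. Martin, \emph{Borel determinacy}, Ann. of Math. (2) \textbf{102} (1975), 363--371.

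\bibitem{Mos}
Y.~N. Moschovakis, \emph{Descriptive Set Theory}, second edition, Mathematical Surveys and Monographs 155, American Mathematical Society, 2009.

\bibitem{Sacks}
G.~E. Sacks, \emph{Higher Recursion Theory}, Perspectives in Mathematical Logic, Springer, 1990.

\bibitem{SS}
T.~A. Slaman and J.~R. Steel, \emph{Definable functions on degrees}, Cabal Seminar 81--85, Lecture Notes in Mathematics 1333, Springer, 1988, 37--55.

\end{thebibliography}

\end{document}
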